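# The long-time behavior of closed inextensible membranes in channel and pipe flows

Claude

*Autonomous unpublished manuscript*

**Abstract**

The shape equation of a quasi-spherical vesicle in Poiseuille flow is analyzed at arbitrary distance from the axis, with linear and quadratic shear acting together. The tank-treading threshold is obtained exactly, and depends on the bending rigidity. A vesicle that tank-treads in linear shear is proved to reach a single stationary shape from almost every initial condition, at any distance and any flow strength. For more viscous vesicles, flow curvature damps flipping: outside an explicit parameter window, almost every shape relaxes to a tank-treading or a rolling state. Some such exception is necessary, since flipping is proved to be stable at a resonance inside the window. The transverse drift is calculated in all three regimes, together with the radius that separates inward from outward migration in a pipe.

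## I. Introduction

A vesicle carried by a viscous flow can keep a fixed orientation while its membrane circulates (tank-treading), or it can turn end over end (flipping, or tumbling). The type of motion controls how the vesicle migrates across streamlines, and therefore matters for the distribution of cells in blood vessels and microchannels.

Keller and Skalak [1] described the transition for a cell of prescribed shape, and Seifert [2] treated a deformable quasi-spherical vesicle without viscosity contrast. Olla [3] included the inner and membrane viscosities and the quadratic part of the shear. He located the transition in the two limits in which either the linear or the quadratic shear dominates, and found it independent of membrane elasticity. Beyond the transition, he calculated the drift to first order in the inverse viscosity.

The linear shear problem has since been solved. Above threshold, the leading-order equation has a continuum of neutrally stable flipping and trembling orbits [4–7]. Terms of higher order in the deformation select among them [6,8,9].

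Less is known in Poiseuille flow, where two families of spherical harmonics compete for the excess area. Danker, Vlahovska and Misbah [10] integrated the leading-order equations numerically, and reported tumbling or trembling with almost no drift above threshold. Farutin and Misbah found off-center stationary states [11], derived migration laws, and discovered that the direction of migration can depend on the initial position [12,13]. Agarwal and Biros [14] mapped this dependence by simulation. These studies do not establish which motion is reached from a general initial shape.

That question is addressed here for the leading-order equation. Global convergence is proved in the whole classical tank-treading range and, beyond it, everywhere outside an explicit window. The quadratic shear turns out to remove the continuum of orbits already at leading order. Outside the window the surviving motion does not flip, while inside it a resonance can sustain flipping.

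Section II sets up the shape equation. Section III contains the threshold, the convergence proof and the resonance. The drift is calculated in section IV, and section V discusses the range of validity. An inequality needed for the resonance is proved in the appendix.

## II. The role of the tension in the shape equation

Let $R$ be the radius of the sphere with the same volume as the vesicle, and $(4\pi+S)R^2$ the membrane area, with $S\ll1$. The vesicle is neutrally buoyant. It lies at distance $hR>0$ from the axis of a Poiseuille flow with peak velocity $\bar v_0$ and half-width $L_0$, far from the walls.

The units of length, time and viscosity are $R$, $L_0^2/(\bar v_0R)$ and the outer viscosity. With the origin at the vesicle, $x$ pointing upstream and $y$ away from the axis, the flow is, up to a constant,

$$\bar{\mathbf v}=(2hy+y^2+\chi z^2)\,\mathbf e_x. \tag{2.1}$$

Here $\chi=0$ for a plane channel and $\chi=1$ for a pipe. On the unit sphere, the radial velocity has harmonic components

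$$\bar U_1=\frac{1+\chi}{5}\hat x,\qquad \bar U_2=2h\hat x\hat y,\qquad \bar U_3=-\frac14{\rm Re}(\hat x+i\hat y)^3+\frac{\epsilon}{20}\hat x(1-5\hat z^2), \tag{2.2}$$

where $\hat x,\hat y,\hat z$ are direction cosines and $\epsilon=1-4\chi$. The mean squares of $\bar U_2$ and of the two terms of $\bar U_3$ are $4h^2/15$, $1/70$ and $\epsilon^2/1050$.

Write the surface as $r=1+\Delta$, and let $\Delta_l$ be the component of degree $l$, with $2\le l\le L$. The cutoff $L\ge3$ is finite but arbitrary. To leading order in $S$, the shape obeys [3,6,10]

$$\alpha_l(\partial_t-hJ)\Delta_l=\frac{(4l^2-1)(l+2)}{l(l+1)}\bar U_l-2d_l\,[T+l(l+1)\kappa_b]\Delta_l,\qquad \sum_l d_l\oint\Delta_l^2=S, \tag{2.3}$$

with $d_l=(l^2+l-2)/2$ and

$$\alpha_l=\frac{2l^3+3l^2+4+(2l^3+3l^2-5)\lambda+4(l^2+l-2)\lambda_s}{l(l+1)}.$$

The operator $J=\partial_\phi$ generates rotations about $z$. The parameters $\lambda$, $\lambda_s$ and $\kappa_b>0$ are the dimensionless inner viscosity, membrane viscosity and bending rigidity. The tension $T(t)$ enforces the area constraint. Since the drift is $O(S^{1/2})$, the distance $h$ is a fixed parameter at this order.

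Set $X_l=(d_l/S)^{1/2}\Delta_l$, and use the $L^2$ scalar product on the sphere. With $b_l=2d_l/\alpha_l$, define

$$a=b_2(T+6\kappa_b),\qquad \beta_l=b_l/b_2,\qquad k_l=b_l\,[l(l+1)-6]\,\kappa_b .$$

Then Eqn. (2.3) becomes

$$\dot X_l=(hJ-A_l)X_l+f_l,\qquad A_l=\beta_la+k_l,\qquad |X|=1. \tag{2.4}$$

Because $J$ is antisymmetric, the constraint gives

$$a=\frac{f\cdot X-\sum_l k_l|X_l|^2}{\sum_l\beta_l|X_l|^2}. \tag{2.5}$$

This is a smooth flow on a compact sphere. One has $A_2=a$, while $\beta_l>1$ and $k_l>0$ for $l\ge3$. The coefficients for $l=3$ will be written without index:

$$\beta=\frac{5(32+23\lambda+16\lambda_s)}{85+76\lambda+40\lambda_s}\in\Big(\frac32,2\Big),\qquad k=\frac{60\kappa_b}{\alpha_3}. \tag{2.6}$$

The forcing has three orthogonal pieces $f_{lm}$, labeled by degree and azimuthal number, so that $f_2=f_{22}$ and $f_3=f_{33}+f_{31}$. From Eqn. (2.2),

$$|f_{22}|=2Eh,\quad |f_{33}|^2=15G^2,\quad |f_{31}|^2=\epsilon^2G^2;\qquad E^2=\frac{160\pi}{3\alpha_2^2S},\quad G^2=\frac{875\pi}{216\,\alpha_3^2S}. \tag{2.7}$$

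The classical condition for tank-treading in linear shear is $E>1$.

On the plane spanned by $f_{lm}$ and $Jf_{lm}$, the operator $J/m$ acts as multiplication by $i$. The component of $X$ in this plane can thus be written $R_{lm}f_{lm}$, with a complex response obeying

$$\dot R_{lm}=(imh-A_l)R_{lm}+1. \tag{2.8}$$

The forced $l=2$ amplitude will also be denoted by $Y=2EhR_{22}$.

The remaining part of $X_2$, with $m=0,\pm1$, is unforced. Calling it $\xi$, one has

$$\xi(t)=\rho^{-1}e^{hJt}\xi(0),\qquad \rho(t)=\exp\int_0^ta\,dt'. \tag{2.9}$$

Since $|\xi|\le1$, it follows that

$$\rho(t)\ge|\xi(0)|. \tag{2.10}$$

Thus, if $\xi(0)\ne0$, the shifted tension $a$ may become negative, but its time integral is bounded below.

## III. Shape dynamics in Poiseuille flow

### A. Tank-treading and rolling states

At constant $a$, Eqn. (2.8) has the stationary solution $R_{lm}=(A_l-imh)^{-1}$. This takes up the fraction

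$$N(a)=\frac{4E^2h^2}{a^2+4h^2}+\frac{15G^2}{(\beta a+k)^2+9h^2}+\frac{\epsilon^2G^2}{(\beta a+k)^2+h^2} \tag{3.1}$$

of the excess area. Stationary states with $a<0$ are unstable, by Eqn. (2.9). For $a\ge0$, the function $N$ decreases strictly to zero. Hence $N(a_*)=1$ has a positive root, necessarily unique, exactly when

$$E^2+\frac{15G^2}{k^2+9h^2}+\frac{\epsilon^2G^2}{k^2+h^2}>1. \tag{3.2}$$

This root defines the *tank-treading state*, in which all unforced components vanish.

For $E\ge1$, Eqn. (3.2) holds at every $h$. For $E<1$, it holds in a core $h<h_c$ that shrinks as the bending rigidity grows. The core disappears when $k^2(1-E^2)\ge(15+\epsilon^2)G^2$. The half-width $h_c=\frac{5}{9\alpha_3}(35\pi/S)^{1/2}$ of [3] is recovered in the channel for $k,E\to0$. Its independence of elasticity is a property of that limit.

If $N(0)\le1$, set $a_*=0$ and store the remaining area in $\xi$, so that $|\xi|^2=1-N(0)$. This is again an exact solution, which will be called the *rolling state*. Its forced components are stationary, while $\xi$ rotates rigidly with the fluid. The section of the vesicle by the shear plane does not move, because the harmonics $l=2$, $m=\pm1$ vanish there.

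In either case the solution will be denoted by $X^*$.

### B. Relaxation from an arbitrary initial shape

Take any solution with $\xi(0)\ne0$. This excludes only a set of initial shapes of codimension three. In the rolling case, choose $\xi^*(0)$ in the direction of $\xi(0)$. Define

$$\delta=X-X^*,\qquad V=\sum_l\frac{|\delta_l|^2}{\beta_l},\qquad K=\frac{2k}{\beta-1},\qquad \Omega=\frac{h|Jf|}{|f|}\le3h. \tag{3.3}$$

The tension terms in the equations for $X$ and $X^*$ differ by

$$aX-a_*X^*=\tfrac12(a+a_*)\,\delta+\tfrac12(a-a_*)(X+X^*).$$

Both shapes have the same area, so $\delta\cdot(X+X^*)=0$. Subtracting the two equations therefore gives

$$\dot V=-\sum_l\Big(a+a_*+\frac{2k_l}{\beta_l}\Big)|\delta_l|^2. \tag{3.4}$$

This has no definite sign when $a<0$. Multiplication by $\rho$ removes the difficulty for $l=2$:

$$\frac1\rho\frac{d(\rho V)}{dt}=-a_*V-\sum_{l\ge3}\frac{(\beta_l-1)(a+a_*)+2k_l}{\beta_l}\,|\delta_l|^2. \tag{3.5}$$

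For $l\ge4$ one has $|\delta_l|=|X_l|=|X_l(0)|\rho^{-\beta_l}e^{-k_lt}$. By Eqn. (2.10), both $|X_l|$ and $\rho|X_l|^2$ decay exponentially. It remains to control the term $l=3$, whose coefficient in the sum has the sign of $a+a_*+K$.

Let $P_l=f_l\cdot X$, $P=P_2+P_3$ and $w=1+(\beta-1)|X_3|^2\in[1,2]$. Up to exponentially small terms, Eqn. (2.5) gives

$$a=\frac{P-k|X_3|^2}{w},\qquad a+\frac K2=\frac{A_3-A_2}{\beta-1}=\frac{P+K/2}{w}. \tag{3.6}$$

The omitted terms do not affect the arguments below, which concern large times. In particular, $a+a_*+K\ge(P+a_*+K)/w$.

Suppose now that

$$\liminf_{t\to\infty}P>-(a_*+K). \tag{3.7}$$

Then, for large $t$ and some positive constants $c$ and $C$,

$$\frac{d(\rho V)}{dt}\le-a_*\rho V-c\rho|\delta_3|^2+Ce^{-ct}. \tag{3.8}$$

If $a_*>0$, the product $\rho V$ decays exponentially. By Eqn. (2.10), so does $V$.

If $a_*=0$, Eqns. (3.8) and (2.10) give $\int^\infty|\delta_3|^2dt<\infty$. Since $\dot\delta_3$ is bounded, $\delta_3\to0$. Every trajectory in the limit set therefore has $X_3\equiv X_3^*\ne0$, and its $l=3$ equation forces $a\equiv0$. On such a trajectory $|\xi|$ is constant, and so is $|Y|$, by the area constraint. But Eqn. (2.8) gives $Y=iE+Y_0e^{2iht}$, whose modulus is constant only if $Y_0=0$. Hence $Y\to iE$ and $|\xi|^2\to1-N(0)$. By Eqn. (2.9), $\xi$ and $\xi^*$ stay parallel, so again $\delta\to0$.

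Condition (3.7) thus implies convergence. It can be verified in three cases.

*(i) Stiff membrane, $|f|<K$.* The bound $P\ge-|f|$ is enough.

*(ii) Strong forcing, $|f|^2>\Omega^2+K^2/4$.* As long as $P\le-K/2$, Eqn. (3.6) gives $a\le-K/2$. By Eqn. (2.10) this cannot last forever, so $P>-K/2$ at arbitrarily late times.

On the hyperplane $P=-K/2$, Eqn. (3.6) gives $A_2=A_3=P$. Using the orthogonality of $Jf$ and $f$, one finds there

$$\dot P=|f|^2-P^2-hJf\cdot X\ \ge\ |f|^2-P^2-\Omega\sqrt{|f|^2-P^2}\ >0. \tag{3.9}$$

At late times the hyperplane cannot be crossed downward, and Eqn. (3.7) follows.

*(iii) Classical tank-treading range, $E>1$.* The $l=2$ equation gives

$$\frac{d(\rho P_2)}{dt}=\rho\,\big(|f_2|^2-hJf_2\cdot X\big)\ge4h^2E(E-1)\,|\xi(0)|.$$

Hence $\rho\to\infty$, and $P_2>0$ for large $t$.

Consider $Q=P_2+\frac89P_3$ at such times. If $Q\le0$, then $P_3<0$ and $P=Q+P_3/9<0$, so that $a<0$. Since $\rho\to\infty$, one must have $Q>0$ at arbitrarily late times.

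On the hyperplane $Q=0$,

$$\dot Q=|f_2|^2+\tfrac89|f_3|^2-hJ\big(f_2+\tfrac89f_3\big)\cdot X-\tfrac89(A_3-A_2)P_3. \tag{3.10}$$

In both geometries $|Jf_3|^2\le\frac{17}2|f_3|^2$. Therefore

$$h\big|J\big(f_2+\tfrac89f_3\big)\big|\le\Big(16E^2h^4+\tfrac{544}{81}h^2|f_3|^2\Big)^{1/2}\le4Eh^2+\tfrac{68}{81}|f_3|^2.$$

Moreover $P=P_3/9<0$ on this hyperplane. Eqn. (3.6) and $\beta<2$ then give

$$\tfrac89(A_3-A_2)P_3\le\frac8{81}\,\frac{(\beta-1)|X_3|^2}{w}\,|f_3|^2\le\tfrac4{81}|f_3|^2.$$

The terms in $|f_3|^2$ cancel in Eqn. (3.10), leaving $\dot Q\ge4h^2E(E-1)>0$. Consequently $Q>0$, and $P>-|f_3|/9$, for all large $t$.

Finally, $N(a_*)=1$ and $E>1$ imply

$$\frac{|f_3|^2}{(\beta a_*+k)^2+9h^2}\le\frac{a_*^2}{a_*^2+4h^2}.$$

It follows that $|f_3|\le\beta a_*+k+\frac32a_*<9(a_*+K)$, which proves Eqn. (3.7).

The three cases together give the main result.

> *Every solution of Eqn. (2.3) with $\xi(0)\ne0$ converges to the tank-treading state if Eqn. (3.2) holds, and to a rolling state otherwise, except possibly when*
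> $$E\le1\qquad\text{and}\qquad K^2\le|f|^2\le\Omega^2+\tfrac14K^2. \tag{3.11}$$
> *Convergence to the tank-treading state is exponential.*

The window (3.11) is explicit, since

$$|f|^2=4E^2h^2+(15+\epsilon^2)G^2,\qquad \Omega^2|f|^2=16E^2h^4+(135+\epsilon^2)G^2h^2 .$$

Because $\Omega\le3h$ and $K>2k$, it is empty for $h\le k/\sqrt3$. Within this distance from the axis no flipping motion is stable, whatever the value of $E$.

The states $X^*$ remain locally stable inside the window, provided $N(0)\ne1$. For tank-treading this follows from Eqn. (3.4), since $a$ is close to $a_*>0$ near $X^*$. Near a rolling state, $a$ is small and $|\xi|$ is bounded away from zero. Eqn. (3.5) then shows that $V/|\xi|$ cannot increase. The solution therefore stays close to $X^*$, and Eqn. (3.8) applies.

### C. Resonant flipping motion

To see that an exception is needed, let $E<1$. After time is rescaled by $h$, Eqn. (2.4) depends on $G$ and $k$ only through $G/h$ and $k/h$. Keep $k/h$ fixed and treat $G/h$ as small, which corresponds to a vesicle far from the axis.

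For $G=0$ one has the known orbits of linear shear [4,6,7]. With $\rho$ normalized to unit mean, they read

$$\rho=1-e\cos\nu t,\qquad \rho Y=\frac{e\sqrt{1-E^2}\,\sin\nu t+i(E^2-e\cos\nu t)}{E},\qquad \nu=2h\sqrt{1-E^2}. \tag{3.12}$$

Here $0\le e\le E$ and $\rho^2|\xi|^2=(1-E^2)(1-e^2/E^2)$, as substitution confirms. The orbit $e=E$ has $\xi=0$. On it $Y$ travels around the unit circle, so the vesicle flips.

Within the invariant sphere $\xi=0$, the nontrivial Floquet multipliers of this orbit have moduli $\exp(-2\pi k_l/\nu)<1$, with $l\ge3$. For small $G/h$ the orbit therefore continues smoothly to a periodic flipping orbit, which attracts within $\xi=0$. By Eqn. (2.9), it is stable in the remaining directions if its mean tension $\bar a$ is positive, and unstable if $\bar a$ is negative.

To find this sign, redefine $\rho$ on the continued orbit as the periodic function $\exp\int(a-\bar a)\,dt$, with unit mean. Denote time averages by $\langle\ \rangle$. One has

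$$\frac{d(\rho Y)}{dt}=(2ih-\bar a)\rho Y+2Eh\rho,\qquad \frac{d(\rho|Y|^2)}{dt}=-\dot\rho|Y|^2-2\bar a\rho|Y|^2+4Eh\rho\,{\rm Re}\,Y.$$

Averaging both equations and using $|Y|^2=1-|X_3|^2$ gives the exact relation

$$2\bar a\Big[\langle\rho|Y|^2\rangle-\frac{4E^2h^2}{\bar a^2+4h^2}\Big]=\langle\dot\rho\,|X_3|^2\rangle. \tag{3.13}$$

The bracket tends to $1-E^2>0$ as $G/h\to0$. To lowest order, the right side can be evaluated with the function $\rho$ of Eqn. (3.12).

Write $\rho^p=\sum_nF_n(p)\exp(in\nu t)$, where the coefficients are real and even in $n$. The periodic solution of Eqn. (2.8) is

$$R_{3m}=\rho^{-\beta}\sum_{n=-\infty}^\infty\frac{F_n(\beta)\exp(in\nu t)}{k+i(n\nu-mh)}. \tag{3.14}$$

Averaging the derivative of $\rho|R_{3m}|^2$ gives

$$(2\beta-1)\langle\dot\rho|R_{3m}|^2\rangle=2\big\langle\rho\,({\rm Re}\,R_{3m}-k|R_{3m}|^2)\big\rangle. \tag{3.15}$$

Now choose $E=\sqrt{55}/8$, so that $4\nu=3h$. As $k/h\to0$, the only singular term in Eqn. (3.14) is the one with $m=3$, $n=4$. Eqn. (3.15) yields, at order $G^2$,

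$$\langle\dot\rho|X_3|^2\rangle=\frac{30G^2}{(2\beta-1)k}\big[\Gamma+O(k/h)\big],\qquad \Gamma=F_4(\beta)\big[F_4(1-\beta)-F_4(\beta)F_0(1-2\beta)\big]. \tag{3.16}$$

The appendix proves that $\Gamma>0$ for all $\beta\in(3/2,2)$. Hence $\bar a>0$. Since also $N(0)=E^2+O(G^2/h^2)<1$, one reaches the following conclusion.

> *Let $E=\sqrt{55}/8$. For sufficiently small $k/h$, and then sufficiently small $G/h$, Eqn. (2.3) has an attracting flipping orbit, which coexists with the stable rolling states. The orbit is hyperbolic, so the coexistence persists in an open set of parameters.*

## IV. Transverse drift in the three regimes of motion

Take as position of the vesicle the centroid of its membrane. Material elements keep their area, so this point moves with the surface average of the fluid velocity. Write the outer flow as $\bar{\mathbf v}+\mathbf u$. Since $\bar v_y=0$, the drift $v^{\rm L}$ is the surface average of $u_y$.

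In Lamb's solution [15], a decaying disturbance with no net force has zero mean on the unit sphere. Expanding the average about that sphere, with area factor $1+2\Delta$, gives

$$v^{\rm L}=\overline{\Delta\,(2+\partial_r)u_y}+O(S). \tag{4.1}$$

The long bar is the average over the unit sphere, and $\mathbf u$ is needed only to order zero in $\Delta$.

In the motions considered here $\partial_t\Delta=O(S^{1/2})$. At order zero, the total radial velocity relative to the vesicle therefore vanishes at $r=1$. Its radial derivative vanishes too, by inextensibility and incompressibility. Lamb's solution reads

$$\mathbf u=\sum_l\Big[r^{-l}\Big(p_l\hat{\mathbf r}-\frac{(l-2)\nabla_{\!s}p_l}{l(l+1)}\Big)+r^{-l-2}\Big(q_l\hat{\mathbf r}-\frac{\nabla_{\!s}q_l}{l+1}\Big)\Big]+(\gamma-1)\,r^{-5}\,\nabla\psi\times\mathbf r, \tag{4.2}$$

where $\nabla_{\!s}$ is the gradient on the unit sphere. The boundary conditions and the absence of net force give

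$$p_1=0,\quad q_1=\tfrac23\bar U_1;\qquad p_l=-\tfrac{2l+1}2\bar U_l,\quad q_l=\tfrac{2l-1}2\bar U_l\quad(l=2,3).$$

The last term in Eqn. (4.2) is the response to the toroidal part $\nabla\psi\times\mathbf r$ of the quadratic flow, with $\psi=-(1-\chi)yz/3$. The membrane follows this part with relative amplitude $\gamma$. The tangential stress balance $5-4\gamma=(\lambda+4\lambda_s)\gamma$ fixes

$$\gamma=\frac5{4+\lambda+4\lambda_s}.$$

For a harmonic $H$ of degree $l$, one has $\mathbf e_y\cdot\nabla_{\!s}H=(l+1)[\hat yH]_{l-1}-l[\hat yH]_{l+1}$, where $[\ ]_j$ projects on degree $j$. Using also $[\hat y\bar U_3]_2=\frac{2}{35}(4-\chi)\hat x\hat y$, one finds

$$[(2+\partial_r)u_y]_2=-\big[\hat y\big(\tfrac32q_1+\tfrac23p_3\big)\big]_2-\tfrac13(1-\gamma)(1-\chi)\hat x\hat y=\tfrac13\gamma(1-\chi)\hat x\hat y,$$

$$[(2+\partial_r)u_y]_3=-\tfrac{10}3[\hat yq_2]_3=-10h[\hat x\hat y^2]_3 .$$

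Higher harmonics of the shape have decayed, and $\xi$ is orthogonal to these expressions. Inserting the forced components in Eqn. (4.1), with the mean squares listed after Eqn. (2.2), gives

$$v^{\rm L}=\frac{4\gamma(1-\chi)h}{9\alpha_2}\,{\rm Re}\,R_{22}-\frac{5h}{36\alpha_3}\,{\rm Re}\,(15R_{33}+\epsilon R_{31})+O(S). \tag{4.3}$$

The velocity unit is $\bar v_0R^2/L_0^2$, and negative values point toward the axis. The $l=3$ term is the drift of a rigid body of the same shape. Unlike the expression in [10], it survives at fixed shape when $\lambda\to\infty$.

### A. Tank-treading and rolling regimes

For the states of section III.A, with $A_3=\beta a_*+k$, Eqn. (4.3) becomes

$$v^{\rm L}=\frac{4\gamma h\,a_*}{9\alpha_2(a_*^2+4h^2)}-\frac{10hA_3(2A_3^2+3h^2)}{9\alpha_3(A_3^2+9h^2)(A_3^2+h^2)}\qquad\text{(channel)}, \tag{4.4}$$

$$v^{\rm L}=-\frac{5hA_3(A_3^2-h^2)}{3\alpha_3(A_3^2+9h^2)(A_3^2+h^2)}\qquad\text{(pipe)}. \tag{4.5}$$

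A rolling vesicle in a channel has $a_*=0$ and always drifts inward. In this case Eqn. (4.4) reproduces Eqn. (4.17) of [3], prefactor included, when $k/2h$ is identified with the relaxation rate used there. That formula, derived for large viscosity, is thus valid throughout the rolling regime.

In a pipe, the harmonics $m=3$ and $m=1$ push in opposite directions, because $\epsilon=-3$. Rotation suppresses the first more strongly, and the drift is outward exactly when $A_3<h$.

For $h<k$ the drift is therefore inward. For $h>k$, monotonicity of $N$ shows that $A_3-h$ has the sign of $M(h)-1$, where

$$M(h)=N\Big(\frac{h-k}\beta\Big)=\frac{4\beta^2E^2}{4\beta^2+(1-k/h)^2}+\frac{6G^2}{h^2}. \tag{4.6}$$

On $h\ge k$, this function decreases strictly to $4\beta^2E^2/(1+4\beta^2)$. The direction of migration of these states is thus completely determined.

> *If $E^2\ge1+1/(4\beta^2)$, the drift in a pipe is inward at every distance. Otherwise it is inward for $h<h_w$ and outward for $h>h_w$. The dividing radius is $h_w=k$ if $M(k)\le1$, and the unique root of $M(h)=1$ in $h>k$ if $M(k)>1$.*

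For strong flows, $k\to0$, the dividing radius is

$$h_w=\sqrt6\,G\,\Big(1-\frac{4\beta^2E^2}{1+4\beta^2}\Big)^{-1/2}. \tag{4.7}$$

The coexistence of the two directions is a finding of [12,13]; Eqn. (4.6) locates their boundary at any bending rigidity.

For $\lambda=5$, $\lambda_s=0$ and reduced volume $0.95$ ($S\simeq0.437$), Eqn. (4.7) gives $h_w\simeq0.53$. The critical initial position reported in [14] for this case in strong flow is $0.5$. At reduced volume $0.90$ the two values are $0.28$ and $0.05$, so the leading order is no longer quantitative there.

### B. Flipping motion regime

Far from the axis, the mean drift can be found on any orbit (3.12), to lowest order in $G/h$. The first term of Eqn. (4.3) is then proportional to $a=\dot\rho/\rho$ and averages to zero. Eqn. (3.14) gives

$$\langle v^{\rm L}\rangle=-\frac{5hk}{36\alpha_3}\sum_{n=-\infty}^{\infty}F_n(\beta)F_n(-\beta)\Big[\frac{15}{k^2+(n\nu-3h)^2}+\frac{\epsilon}{k^2+(n\nu-h)^2}\Big]. \tag{4.8}$$

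This holds for every $E<1$ and every amplitude $e$. For $e\to0$ it reduces to the rolling drift. For small $k/h$, away from resonances, it is of order $k/(h\alpha_3)$, consistent with the weak drift reported in [10].

On the stable orbit of section III.C, the term $n=4$ dominates instead:

$$\langle v^{\rm L}\rangle\simeq-\frac{25h}{12\alpha_3k}F_4(\beta)F_4(-\beta). \tag{4.9}$$

Both Fourier coefficients are positive (see the appendix). The drift is inward, and exceeds the rolling drift in magnitude by a factor of order $(h/k)^2$. In a pipe, the coexisting rolling state drifts outward, since $h>k$. Identical vesicles at the same position can then migrate in opposite directions, according to their initial shape.

## V. Conclusion

In Poiseuille flow, the area constraint couples the ellipsoidal deformation to the third harmonics. Flipping makes the tension oscillate, and the tension drives these harmonics, which relax through bending. Eqn. (3.5) turns this mechanism into a convergence proof for all $E>1$, and for $E\le1$ outside the window (3.11). At a resonance between flipping and the rotation of the third harmonics, the same coupling stabilizes flipping instead.

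Inside the window, the local stability of $X^*$ and the existence of stable flipping have been established. A complete list of attractors there remains open.

The statements of section III are exact for Eqn. (2.3), which is itself the leading order of an expansion in $S^{1/2}$. They describe the limit $S\to0$ at fixed $h$, $E$ and $k$. At finite $S$, the neglected cubic bending terms also select among the orbits (3.12) [6,8]. A rough estimate, for $k\lesssim h$, compares their rate $kS^{1/2}$ with the rate $kG^2/h^2$ due to flow curvature. It suggests that curvature controls the selection for $h\ll GS^{-1/4}$, while ordinary tumbling can persist farther out. Eqn. (4.8) gives the leading-order drift whichever orbit is selected. Wall lift must be added when the vessel is narrow.

## Appendix A. Sign of the resonant term

For $e=E=\sqrt{55}/8$, the function $\rho$ is proportional to $|1-\sigma\exp(i\nu t)|^2$, with $\sigma=\sqrt{5/11}$. A positive constant factor in $\rho$ does not affect the sign of $\Gamma$, and is dropped.

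Expanding the two conjugate factors in binomial series shows that $F_4(-\beta)>0$, and gives

$$F_0(-2)=\frac{1+\sigma^2}{(1-\sigma^2)^3}<9,\qquad F_0(-3)=\frac{1+4\sigma^2+\sigma^4}{(1-\sigma^2)^5}<63.$$

By Hölder's inequality, for $3/2<\beta<2$,

$$F_0(1-2\beta)<9\cdot7^{2\beta-3}. \tag{A1}$$

For $-1<p<4$, the contour in $F_4(p)=\frac1{2\pi i}\oint(1-\sigma\zeta)^p(1-\sigma/\zeta)^p\zeta^3d\zeta$ can be collapsed onto the cut $[0,\sigma]$. The result is

$$F_4(p)=-\frac{\sigma^4\sin\pi p}{\pi}\,I(p),\qquad I(p)=\int_0^1s^3\Big[\frac{(1-s)(1-\sigma^2s)}s\Big]^pds. \tag{A2}$$

The prefactor has the same positive value for $p=\beta$ and $p=1-\beta$. Thus $F_4(\beta)>0$, and $\Gamma>0$ is equivalent to $I(1-\beta)>I(\beta)F_0(1-2\beta)$.

The function $I$ is convex, with $I(1)=2/33$ and $I(2)=41/726<2/33$. Hence $I(\beta)\le2/33$.

Since $(1-\sigma^2s)^{1-\beta}\ge1$, one also has $I(1-\beta)\ge B(3+\beta,2-\beta)$, where $B$ is Euler's beta function. This lower bound is log-convex in $\beta$. At $\beta=3/2$ it equals $35\pi/128$, and its logarithmic derivative is

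$$2\Big(1+\frac13+\frac15+\frac17\Big)>2\ln5.$$

Therefore $I(1-\beta)\ge\frac{35\pi}{128}\,5^{2\beta-3}$. Combining these bounds with Eqn. (A1),

$$\frac{I(1-\beta)}{I(\beta)F_0(1-2\beta)}>\frac{35\pi}{128}\cdot\frac{11}6\cdot\Big(\frac57\Big)^{2\beta-3}>\frac{275\pi}{768}>1, \tag{A3}$$

which proves $\Gamma>0$.
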